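\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,enumerate,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}

\newcommand{\ex}{\operatorname{ex}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cZ}{\mathcal{Z}}

\title{Planar graphs without $5$-cycles and close triangles are $3$-choosable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a planar graph is $3$-choosable if it has no $5$-cycles and its triangles are at pairwise distance at least three. This extends the Bordeaux theorem of Borodin and Raspaud to list coloring, with no restriction on $4$-cycles. Distance one is known to be insufficient, and we show that distance two suffices when no $6$-cycle shares edges with two triangles. Both results follow from a theorem on planar graphs whose $3$- and $5$-cycles are well separated.
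\end{abstract}

\section{Introduction}

A \emph{list assignment} $L$ gives each vertex $v$ of a graph $G$ a set $L(v)$ of colors. An \emph{$L$-coloring} is a proper coloring in which every vertex uses a color from its list, and $G$ is \emph{$k$-choosable} if it has an $L$-coloring whenever all lists have size $k$.

Gr\"otzsch~\cite{G59} proved that triangle-free planar graphs are $3$-colorable, but Voigt~\cite{V95} found one that is not $3$-choosable. There are two classical positive results for lists. Bipartite planar graphs are $3$-choosable by a theorem of Alon and Tarsi~\cite{AT92}, and planar graphs of girth at least five are $3$-choosable by a theorem of Thomassen~\cite{T95}.

Triangles can be tolerated if they are far apart. Borodin and Raspaud~\cite{BR03} proved that a planar graph without $5$-cycles is $3$-colorable if its triangles are at pairwise distance at least four, and they posed the Bordeaux conjectures on how far this can be relaxed. The distance was lowered to three by Xu~\cite{X07} and by Borodin and Glebov, and then to two by Borodin and Glebov~\cite{BG11}.

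Montassier, Raspaud and Wang~\cite{MRW06} took up the list version of this problem. They constructed a planar graph without $4$-cycles, $5$-cycles and intersecting triangles that is not $3$-choosable, so distance one is not enough. Some of the positive results are collected below.

\begin{thm}\label{known}
Let $G$ be a planar graph whose triangles are at pairwise distance at least $d$. Then $G$ is $3$-choosable in each of the following cases.
\begin{itemize}
\item $G$ has no $\{4,5\}$-cycles and $d=4$, or no $\{4,5,6\}$-cycles and $d=3$. (\cite{MRW06})
\item $G$ has no $\{4,5\}$-cycles and $d=3$, or no $\{4,5,6\}$-cycles and $d=2$. (\cite{YY19})
\item $G$ has no $\{5,6,7\}$-cycles and $d=2$. (\cite{LCW16})
\item $G$ has no $\{5,6,8\}$-cycles or no $\{4,5,7\}$-cycles, and $d=2$. (See \cite{RW21}.)
\end{itemize}
\end{thm}

All of these conditions also suffice for DP-$3$-colorability, the strengthening of $3$-choosability introduced by Dvo\v{r}\'ak and Postle~\cite{DP18}. For the third condition this is a result of Liu, Loeb, Yin and Yu~\cite{LLYY19}, which was our starting point; for the others see~\cite{YY19,RW21}. In a related direction, Dvo\v{r}\'ak~\cite{D14} proved that a planar graph is $3$-choosable if its cycles of length at most four are at pairwise distance at least $26$.

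Each of these results restricts an even cycle length, and so excludes large quadrangulated regions. As far as we know, it was open whether any bound on the distance suffices when only $5$-cycles are forbidden. We show that three suffices.

\begin{thm}\label{main}
A planar graph $G$ is $3$-choosable if one of the following conditions holds.
\begin{enumerate}[(i)]
\item $G$ has no $5$-cycles, and its triangles are at pairwise distance at least three.
\item $G$ has no $5$-cycles, its triangles are at pairwise distance at least two, and no $6$-cycle shares an edge with each of two triangles.
\item $G$ has no $7$-cycles, and any two distinct cycles with lengths in $\{3,5\}$ are at distance at least three.
\end{enumerate}
\end{thm}

Condition (ii) holds if the triangles are at distance at least two and $G$ has no $\{5,k\}$-cycles for a single $k\in\{6,7,8\}$. Thus Theorem~\ref{main} contains Theorem~\ref{known}. By Voigt's example, $5$-cycles cannot be allowed in (i). By the example in~\cite{MRW06}, the least distance for which (i) is true is two or three. We do not decide between these values, but (ii) shows that only one configuration stands in the way of two. The theorem has no DP-coloring analogue, since Bernshteyn and Kostochka~\cite{BK17} found a bipartite planar graph that is not DP-$3$-colorable.

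We derive Theorem~\ref{main} from a statement that involves no distances and allows triangles to intersect. Call a cycle \emph{small} if its length is $3$ or $5$. Call an edge \emph{short} if it lies on a small cycle, and \emph{long} otherwise. A graph is \emph{good} if every cycle that contains a short edge and is not small has at least five long edges.

\begin{thm}\label{general}
Every good planar graph is $3$-choosable.
\end{thm}

Bipartite graphs are good, so this contains the theorem of Alon and Tarsi. Our proof uses neither orientations nor discharging. As in Thomassen's proof~\cite{T95}, we allow shorter lists on the outer face. We control them by an inequality on closed walks, in which short edges have length zero. This inequality plays the role of the potential of Kostochka and Yancey~\cite{KY14}: in a minimal counterexample it is tight only on the outer boundary. Tightness produces two adjacent vertices with lists of size two, and at this place we either color a few vertices or identify opposite vertices of a $4$-face. The choice of the pair to identify follows the folding lemma of Klostermeyer and Zhang~\cite{KZ00}.

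Section~\ref{sec:setup} states the stronger theorem and establishes the basic properties of a minimal counterexample. Section~\ref{sec:reducible} gives the reducible configurations. Theorem~\ref{general} is proved in Section~\ref{sec:good}, and Theorem~\ref{main} in Section~\ref{sec:cor}.

\section{A stronger statement and a minimal counterexample}\label{sec:setup}

\subsection{Clusters and slack}

All graphs are finite and simple unless we call them multigraphs. A walk may consist of a single vertex. For a walk $W$, let $\ell(W)$ be the number of long edges of $W$, counted with multiplicity. A \emph{cluster} is a component of the spanning subgraph formed by the short edges. It is \emph{trivial} if it has only one vertex.

\begin{lem}\label{basic}
Let $G$ be a good graph.
\begin{enumerate}[(a)]
\item Every subgraph of $G$ is good.
\item A cycle $Z$ with a long edge has $\ell(Z)\ge4$. Equality holds only for $4$-cycles, and all edges of a $4$-cycle are long. If $\ell(Z)=5$, then $Z$ has a short edge.
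\item Every cluster is an induced subgraph, and the blocks of a nontrivial cluster are small cycles.
\item If all lists in a cluster have size three, then every proper coloring of at most two of its vertices from their lists extends to the cluster.
\end{enumerate}
\end{lem}

\begin{proof}
An edge that is short in a subgraph is short in $G$, which gives (a). Part (b) follows from the definitions, since a cycle with no short edge has length $4$ or at least $6$.

Every cycle of short edges is small, hence odd, and a $2$-connected graph other than a cycle contains an even cycle. So the blocks of a nontrivial cluster are small cycles. A long edge with both ends in one cluster would lie on a cycle with $\ell=1$. This proves (c).

For (d), color a shortest path between the precolored vertices. Then color the rest of the blocks one at a time, working away from this path. Each vertex has at most two colored neighbors at its turn.
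\end{proof}

Let $L$ be a list assignment with lists of size at most three. The \emph{deficiency} of a vertex is $\delta(v)=3-|L(v)|$, and $v$ is \emph{deficient} if $\delta(v)>0$. For a walk or a subgraph, $\delta$ denotes the sum of the deficiencies of its vertices, each vertex being counted once. The \emph{slack} of a closed walk $W$ is
\[
s(W)=\ell(W)+4-2\delta(W).
\]

\begin{definition}
The pair $(G,L)$ is \emph{admissible} if
\begin{enumerate}[({A}1)]
\item $G$ is a good plane graph;
\item every deficient vertex is incident with the outer face;
\item $s(W)\ge-1$ for every closed walk $W$ in $G$.
\end{enumerate}
\end{definition}

Theorem~\ref{general} is the case of the following theorem in which no vertex is deficient.

\begin{thm}\label{strong}
If $(G,L)$ is admissible, then $G$ has an $L$-coloring.
\end{thm}

From now until the end of Section~\ref{sec:good}, let $(G,L)$ be a counterexample with $|V(G)|+|E(G)|$ minimum and, subject to this, with $\sum_v|L(v)|$ minimum. Passing to a subgraph can only turn short edges into long ones. So to verify (A3) for a subgraph with new lists, it suffices to use the lengths from $G$. In particular, every proper subgraph of $G$ is $L$-colorable, and $G$ is connected. Unless stated otherwise, clusters and lengths refer to $G$. Let $C$ be the outer facial walk of $G$, and call its vertices \emph{outer}.

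\subsection{Tight subgraphs}

For a connected subgraph $H$, let $\partial H$ be its outer facial walk. By (A2), every deficient vertex of $H$ lies on $\partial H$. We put
\[
s(H)=s(\partial H)=\ell(\partial H)+4-2\delta(H)\ge-1.
\]
A subgraph is \emph{closed} if it is connected and contains every cluster that it meets. It is \emph{full} if it is closed and contains everything drawn in its bounded faces. Let $\overline H$ be the smallest full subgraph containing the connected subgraph $H$.

Suppose that $H$ consists of the vertices and edges of a closed walk $W$. An edge that occurs twice in $\partial H$ is a bridge of $H$, so no edge occurs more often in $\partial H$ than in $W$. Also, no long edge occurs more often in $\partial\overline H$ than in $\partial H$. Hence
\[
s(\overline H)\le s(H)\le s(W).
\]
The first inequality holds for every connected subgraph $H$, with equality if $H$ is closed.

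For a face $Z$ of a connected subgraph, let $\ell(Z)$ be the value of $\ell$ on its facial walk, and define its \emph{excess} by $\ex(Z)=\ell(Z)-4$. If $Z$ is incident with a long edge that is not a bridge of the subgraph, then its boundary contains a cycle through that edge, so $\ex(Z)\ge0$.

Let $H$ be closed, and let $e$ be an edge in the outer face of $H$ with both ends in $H$. Then $e$ is long, and adding it creates a bounded face $Z$ with
\begin{equation}\label{chord}
s(H+e)=s(H)-2-\ex(Z)\le s(H)-2.
\end{equation}

\begin{lem}\label{count}
Let $H$ and $K$ be disjoint closed subgraphs, with $H$ in the outer face of $K$. Let $J$ be obtained from $H\cup K$ by adding $j\ge1$ edges between $H$ and $K$, and let $\cZ$ be the set of bounded faces of $J$ incident with these edges.
\begin{enumerate}[(a)]
\item If $K$ lies in the outer face of $H$, then $\ex(Z)\ge0$ for all $Z\in\cZ$, and
\[
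s(K)-2j=s(J)-s(H)+\sum_{Z\in\cZ}\ex(Z).
\]
\item If $K$ lies in a bounded face $F$ of $H$, then $s(K)-2j=\sum_{Z\in\cZ}\ex(Z)-\ex(F)$.
\end{enumerate}
\end{lem}

\begin{proof}
The added edges are long, and they divide the region between $H$ and $K$ into $j$ faces.

In (a), the values of $\ell$ on these faces sum to $\ell(\partial H)+\ell(\partial K)+2j$. One of them is the outer face of $J$, and the other $j-1$ form $\cZ$. If $\cZ\ne\emptyset$, then $j\ge2$ and no added edge is a bridge of $J$.

In (b), the values sum to $\ell(F)+\ell(\partial K)+2j$, all $j$ faces belong to $\cZ$, and $\delta(K)=0$. Both identities follow by substitution.
\end{proof}

Let $S\subseteq V(G)$ be a union of vertex sets of clusters, and let $\varphi$ be an $L$-coloring of $G[S]$. For $v\notin S$, let $L_\varphi(v)$ be obtained from $L(v)$ by removing the colors of the neighbors of $v$ in $S$. A long edge $uv$ is \emph{dead} if
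\begin{itemize}
\item $u\in S$, $v\notin S$ and $\varphi(u)\notin L(v)$; or
\item $u,v\notin S$ and $L_\varphi(u)\cap L_\varphi(v)=\emptyset$.
\end{itemize}

\begin{lem}\label{remove}
Suppose that $\emptyset\ne S\ne V(G)$ and that $S$ lies in the outer face of $G-S$. Then $G-S$ contains a closed subgraph $K$ without dead edges such that $s(K)-2\lambda\le-2$, where $\lambda=\sum_{v\in V(K)}|L(v)\setminus L_\varphi(v)|$.
\end{lem}

\begin{proof}
Let $G'$ be obtained from $G-S$ by deleting the dead edges. An $L_\varphi$-coloring of $G'$ would extend $\varphi$ to $G$, so $(G',L_\varphi)$ is not admissible. It satisfies (A1), and it satisfies (A2) because every neighbor of $S$ is incident with the outer face of $G'$. Hence some closed walk violates (A3). Let $K$ consist of this walk and the clusters that it meets.
\end{proof}

Note that $\lambda\ge1$, and that $\lambda$ is at most the number of edges between $K$ and $S$ that are not dead. The hypothesis on the outer face holds whenever $G[S]$ is connected and contains an outer vertex.

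\begin{lem}\label{tight}
\begin{enumerate}[(a)]
\item If $H$ is a connected subgraph with $s(H)\le0$, then $\overline H=G$.
\item $s(G)\le0$.
\item A closed walk $W$ with $s(W)\le0$ visits every deficient vertex, and uses each long edge exactly as often as $C$ does.
\end{enumerate}
\end{lem}

\begin{proof}
(a) We may assume that $H$ is full. It contains a deficient vertex, which is outer. By \eqref{chord} and (A3), $H$ is induced. If $H\ne G$, color $H$ and apply Lemma~\ref{remove}. This gives a closed subgraph $K$, joined to $H$ by $j\ge1$ edges, with $s(K)-2j\le-2$. But Lemma~\ref{count}(a) gives $s(K)-2j\ge s(J)-s(H)\ge-1$.

(b) Otherwise every closed walk has slack at least $1$, by (a). Removing one color from the list of an outer vertex then gives an admissible pair, contrary to minimality.

(c) By (a), each long edge occurs in $W$ at least as often as in $C$. Moreover,
\[
1\ge s(W)-s(C)=\bigl(\ell(W)-\ell(C)\bigr)+2\bigl(\delta(G)-\delta(W)\bigr).
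\]
So $\delta(W)=\delta(G)$, and $W$ has at most one surplus long edge. Contracting the clusters turns $W$ and $C$ into closed walks in a loopless graph. The surplus edges therefore form a multigraph with even degrees, and so there are none.
\end{proof}

\begin{lem}\label{conn}
Every vertex $v$ has degree at least $|L(v)|$, and $G$ is $2$-connected.
\end{lem}

\begin{proof}
The first claim holds because $G-v$ is $L$-colorable. Together with (A3), it excludes $K_1$ and $K_2$. Suppose that $G=G_1\cup G_2$, where $G_1$ and $G_2$ are proper connected subgraphs that share only a vertex $v$.

If $G_2-v$ has no deficient vertex, color $G_1$. Then draw $G_2$ with $v$ on the outer face, and replace $L(v)$ by the color of $v$. This pair is admissible, so the coloring extends. The same argument applies with $G_1$ and $G_2$ exchanged.

So both $G_1-v$ and $G_2-v$ contain deficient vertices, and hence $v$ is outer. By Lemma~\ref{tight}(c), every closed walk in $G_i$ has slack at least $1$. Thus $G_i$ remains admissible after any one color is removed from $L(v)$, and so at least two colors occur at $v$ in $L$-colorings of $G_i$. As $|L(v)|\le3$, some color occurs for both $i=1$ and $i=2$, a contradiction.
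\end{proof}

Thus every face of $G$ is bounded by a cycle. Call a face of $G$ \emph{small} if its boundary is a small cycle. A face of $G$ that is not small has excess at least $0$, and at least $1$ if it is incident with a short edge.

\subsection{The excess around a subgraph}

Let $F$ be a bounded face of a closed subgraph. Let $Y(F)$ be the total excess of the non-small faces of $G$ that lie in $F$ and share a vertex with the boundary of $F$. If $F$ is itself a non-small face of $G$, then $Y(F)=\ex(F)$.

\begin{lem}\label{excess}
If a bounded face $F$ of a closed subgraph $H$ is not a face of $G$, then $\ex(F)\ge Y(F)+2$.
\end{lem}

\begin{proof}
We use induction on the number of faces of $G$ in $F$. Suppose that $F$ contains an edge with both ends in $H$. This edge is long, and it divides $F$ into faces $F_1$ and $F_2$. Then
\[
\ex(F)=\ex(F_1)+\ex(F_2)+2\ge Y(F_1)+Y(F_2)+2\ge Y(F)+2.
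\]

Otherwise $F$ contains a vertex. Let $S$ be the set of vertices not in $F$, color $G[S]$, and apply Lemma~\ref{remove}. We obtain a closed subgraph $K$ in $F$, joined to $H$ by $j\ge1$ edges, with $s(K)-2j\le-2$. By Lemma~\ref{count}(b),
\[
\ex(F)\ge2+\sum_{Z\in\cZ}\ex(Z).
\]
As $s(K)\ge4$, we have $j\ge3$, so each $Z\in\cZ$ contains fewer faces of $G$ than $F$ does. Each $Z$ is incident with a long edge, so $\ex(Z)\ge Y(Z)$ by induction. Finally, every face counted in $Y(F)$ is counted in some $Y(Z)$.
\end{proof}

\begin{lem}\label{smallface}
Every small cycle bounds a bounded face of $G$, and $C$ is not small. Every cluster $K$ is full and has $\delta(K)\le1$.
\end{lem}

\begin{proof}
A bounded face of a cluster has excess $-4$, so it is a face of $G$ by Lemma~\ref{excess}. In particular it is bounded by a cycle, which is a block of the cluster. Hence clusters are full and small cycles bound bounded faces.

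If $C$ were small, then $G=C$, and Lemma~\ref{conn} would give $\delta(G)\ge3$, contrary to (A3). So $C$ has a long edge, and no cluster equals $G$. By Lemma~\ref{tight}(a), $s(K)=4-2\delta(K)\ge1$.
\end{proof}

For a full subgraph $H$, let $\cF(H)$ be the set of bounded non-small faces of $G$ that are incident with a vertex of $H$ and are not faces of $H$. Put
\[
X(H)=\sum_{f\in\cF(H)}\ex(f).
\]
In particular, $X(G)=0$.

Let $J$ be a closed subgraph containing $H$. Let $\cZ$ be a set of bounded faces of $J$, none of them a small face of $G$, that includes every bounded face of $J$ containing a member of $\cF(H)$. Let $\eta$ be the number of members of $\cZ$ that are not faces of $G$. Each member of $\cF(H)$ either belongs to $\cF(\overline J)$ or is counted in $Y(Z)$ for some $Z\in\cZ$. So Lemma~\ref{excess} gives
\begin{equation}\label{pay}
\sum_{Z\in\cZ}\ex(Z)\ge\max\{0,\,X(H)-X(\overline J)\}+2\eta.
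\end{equation}
When $H$ is full, this applies to the set $\cZ$ in Lemma~\ref{count}(a).

\begin{lem}\label{near}
If $H\ne G$ is full and $s(H)\le2$, then $X(H)\le s(H)-1$.
\end{lem}

\begin{proof}
Suppose that $X(H)\ge s(H)$. If $H$ is not induced, add a missing edge $e$, creating a face $Z$. Then $s(H+e)\le0$ by \eqref{chord}, so $\overline{H+e}=G$. Now \eqref{pay} gives $\ex(Z)\ge X(H)$, and \eqref{chord} gives $s(H+e)\le-2$, a contradiction.

So $H$ is induced. It contains a deficient vertex. Color $H$, and obtain from Lemma~\ref{remove} a closed subgraph $K$, joined to $H$ by $j\ge1$ edges, with $s(K)-2j\le-2$. Define $J$ as in Lemma~\ref{count}. If $s(J)\ge1$, then $s(K)-2j\ge1-2$. Otherwise $\overline J=G$, and \eqref{pay} gives $s(K)-2j\ge-1-s(H)+X(H)\ge-1$. Both cases are impossible.
\end{proof}

\begin{lem}\label{dead}
Let $H$ be full, with $s(H)\le4$ and $X(H)\ge s(H)-2$.
\begin{enumerate}[(a)]
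\item Let $K$, $j$ and $J$ be as in Lemma~\ref{count}. If some member of $\cF(H)$ is not a face of $J$, then $s(K)-2j\ge-1$.
\item If $H$ is induced and contains an outer vertex, then no $L$-coloring of $H$ has a dead edge on a face in $\cF(H)$.
\end{enumerate}
\end{lem}

\begin{proof}
We use Lemma~\ref{count}(a) and \eqref{pay}. If $s(J)\ge3$, then $s(K)-2j\ge3-4$. If $s(J)\in\{1,2\}$, then $\overline J\ne G$ by Lemma~\ref{tight}(b), and Lemma~\ref{near} gives
\[
s(K)-2j\ge s(J)-s(H)+X(H)-(s(J)-1)\ge-1.
\]
If $s(J)\le0$, then $\overline J=G$. The given member of $\cF(H)$ lies in a face in $\cZ$ that is not a face of $G$. So $\eta\ge1$, and
\[
s(K)-2j\ge-1-s(H)+X(H)+2\ge-1.
\]
This proves (a).

For (b), suppose that there is such a dead edge. Take $K$ from Lemma~\ref{remove}, and form $J$ with the edges between $H$ and $K$ that are not dead. Then $J$ has no dead edge, so (a) gives a contradiction.
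\end{proof}

\section{Reducible configurations}\label{sec:reducible}

\subsection{Deficient vertices}

\begin{lem}\label{cluster}
Every nontrivial cluster $K$ has $\delta(K)=0$ and $X(K)\ge2$.
\end{lem}

\begin{proof}
Let $D$ be a small cycle of $K$, and consider the faces of $G$ across the edges of $D$. They are not small, so each bounded one contributes at least $1$ to $X(K)$. As we go around $D$, this face changes at every vertex of degree at least three. By planarity, two faces cannot appear in the cyclic order $f,f',f,f'$. So if $D$ has at least three vertices of degree at least three, then at least three different faces appear, and $X(K)\ge2$. Vertices of degree two are deficient, so it remains to exclude the case $\delta(K)=1$.

In that case $s(K)=2$, and $X(K)\le1$ by Lemma~\ref{near}. Hence every small cycle of $K$ is a triangle with a vertex of degree two. Only one vertex of $K$ is deficient, so $K$ is a single triangle $t_1t_2w$, where $w$ has degree two and a list of size two. The edges $wt_1$ and $wt_2$ lie on $C$, and the other edge of $C$ at each $t_i$ is long.

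Choose $c\in L(t_1)\setminus L(w)$. Let $G'=G-w-t_1t_2$, replace $L(t_1)$ by $\{c\}$, and remove $c$ from $L(t_2)$. Any coloring of $G'$ from these lists extends to $w$. Conditions (A1) and (A2) hold, so it suffices to check (A3). Let $W$ be a closed walk in $G'$.

Suppose that $W$ visits exactly one of $t_1,t_2$. Adding the triangle to $W$ gives a closed walk of slack $s(W)-2$ that misses a long edge of $C$. So $s(W)\ge3$ by Lemma~\ref{tight}(c), while the new lists lower the slack by at most $4$.

Suppose that $W$ visits both, and let $H$ be the subgraph formed by $W$. Adding $K$ to $H$ creates the triangular face and one more bounded face $Z$. The boundary of $Z$ contains a cycle through $t_1t_2$ that is not small, so $\ell(Z)\ge5$. Therefore $-1\le s(H\cup K)\le s(W)-5-2$. So $s(W)\ge6$, while the new lists lower the slack by at most $6$.

Thus the new pair is admissible, a contradiction.
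\end{proof}

\begin{lem}\label{boolean}
Let $a$ be a deficient vertex. Then $|L(a)|=2$, and $a$ lies on no small cycle. The bounded faces at $a$ have total excess at most $1$, and $L(a)\subseteq L(v)$ for every neighbor $v$ of $a$.
\end{lem}

\begin{proof}
The first two claims follow from Lemmas~\ref{smallface} and~\ref{cluster}. So $a$ forms a full subgraph of slack $2$, and Lemma~\ref{near} bounds the excess. Giving $a$ a color outside $L(v)$ would make $av$ dead, contrary to Lemma~\ref{dead}(b).
\end{proof}

\subsection{Folding a $4$-face}

\begin{lem}\label{paths}
Let $v_1v_2v_3v_4$ be a bounded face of $G$.
\begin{enumerate}[(a)]
\item For $i\in\{1,2\}$, every path $P$ from $v_i$ to $v_{i+2}$ that contains a short edge has $\ell(P)\ge5$.
\item For some $i\in\{1,2\}$, there is no path of odd length at most five from $v_i$ to $v_{i+2}$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $i=1$. Suppose that $P$ passes through $v_2$ or $v_4$, and split it there. A part that contains a short edge forms a cycle with an edge of the face, so it has at least four long edges. The other part has at least one.

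So assume that $P$ avoids $v_2$ and $v_4$. By symmetry, the cycle $Z$ formed by $P$ and $v_1v_2v_3$ has $v_4$ in its interior. Suppose that $\ell(P)\le4$, so that $\ell(Z)\le6$. Let $H$ be the union of $Z$ and the clusters that it meets. The faces of $H$ inside $Z$ have total length $\ell(Z)$, and each one incident with a long edge has $\ell\ge4$. So exactly one of them, say $F$, is incident with long edges, and $\ex(F)\le2$. The others are small faces of $G$, by Lemma~\ref{excess}. The long edge $v_1v_4$ lies in $F$, so $F$ is not a face of $G$.

Let $D$ be a small cycle that shares an edge with $P$. If $D$ lies outside $Z$, consider the face of $G$ across that edge. Otherwise, consider the face of $G$ across an edge of $D$ that is not on $Z$. In both cases this face lies inside $Z$, is not small, and is incident with a short edge of $H$. Thus $Y(F)\ge1$, and Lemma~\ref{excess} gives $\ex(F)\ge3$, a contradiction.

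(b) Suppose that there are such paths for both values of $i$. By (a), all their edges are long. By planarity, they share a vertex $w$. Let $d_k$ be the length of the subpath from $v_k$ to $w$. For each $k$, with indices modulo $4$, there is a closed walk of length $d_k+d_{k+1}+1$ that uses only long edges. Since $d_1+d_3$ and $d_2+d_4$ are odd, these four lengths alternate in parity. The two odd lengths sum to at most $12$, so one of them is at most $5$. That walk contains a small cycle, whose edges are short, a contradiction.
\end{proof}

Two sets are \emph{nested} if one contains the other.

\begin{lem}\label{fold}
Let $v_1v_2v_3v_4$ be a bounded face of $G$ such that each of $v_1$ and $v_2$ is deficient or lies on a small cycle. Then for some $i\in\{1,2\}$, the lists $L(v_i)$ and $L(v_{i+2})$ are not nested.
\end{lem}

\begin{proof}
Suppose that both pairs of lists are nested. Let $u,u'$ be the opposite vertices given by Lemma~\ref{paths}(b), named so that $L(u)\subseteq L(u')$. Let $w,w'$ be the other two vertices, where $w\in\{v_1,v_2\}$.

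Identify $u$ and $u'$ across the face to a vertex $z$ with list $L(u)$, and suppress parallel edges. Call the result $(G',L')$. As $u$ and $u'$ are not adjacent, an $L'$-coloring of $G'$ gives an $L$-coloring of $G$. So it suffices to show that $(G',L')$ is admissible. Condition (A2) is clear.

Every cycle of $G'$ comes from a cycle of $G$ or from a path between $u$ and $u'$. By the choice of $u$ and $u'$, no new small cycle arises. By Lemma~\ref{paths}(a), no small cycle of $G$ contains both $u$ and $u'$, and all edges that become parallel are long. So $G$ and $G'$ have the same short edges, and Lemma~\ref{paths}(a) shows that $G'$ is good.

To check (A3), let $W'$ be a closed walk in $G'$. By adding closed detours of short edges, we may assume that $W'$ contains every cluster of $G'$ that it meets. We may also assume that it visits $z$. Replace each occurrence of an edge in $W'$ by a corresponding edge of $G$. This gives a multigraph $M$, in whose vertex set we include both $u$ and $u'$. Every other vertex of $M$ has even degree, and every component of $M$ contains $u$ or $u'$. The slack of $W'$ is at least
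\[
\tau=\ell(M)+4-2\delta(M),
\]
where $\ell(M)$ counts long edges with multiplicity. We show that $\tau\ge-1$.

\textbf{Case 1.} The vertices $u$ and $u'$ have odd degree in $M$. Then $M$ is connected. Adding either $uwu'$ or $uw'u'$ gives an Eulerian multigraph, and hence a closed walk of slack at most $\tau+2$. These two walks have different multisets of long edges. By Lemma~\ref{tight}(c), one of them has slack at least $1$.

\textbf{Case 2.} All degrees are even and $M$ is connected. Then $\tau$ is the slack of an Euler tour of $M$.

\textbf{Case 3.} All degrees are even and $M$ has two components. Their underlying graphs $M_1$ and $M_2$ are closed, and $\tau\ge s(M_1)+s(M_2)-4$.

If $w\in V(M)$, add two copies of whichever of $wu$ and $wu'$ joins the components. If $w\notin V(M)$ and $w$ is deficient, add two copies of both edges. In either case we obtain a closed walk of slack $\tau+2$ that uses a long edge twice. Since $C$ is a cycle, Lemma~\ref{tight}(c) gives $\tau+2\ge1$.

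Otherwise $w$ lies in a nontrivial cluster $K$ disjoint from $M$. Suppose that $K$ lies in a bounded face of one of $M_1,M_2$. Then so does the other one, which therefore has no deficient vertex. Hence $\tau\ge-1+4-4$.

So $K$ lies in the outer faces of both. Let $J$ be obtained from $M_1\cup M_2\cup K$ by adding $wu$ and $wu'$. Then $s(J)=s(M_1)+s(M_2)\le\tau+4$. Also $\cF(K)\subseteq\cF(\overline J)$, so $X(\overline J)\ge2$ by Lemma~\ref{cluster}. Thus $\overline J\ne G$, and Lemma~\ref{near} gives $s(J)\ge3$. Again $\tau\ge-1$.
\end{proof}

\subsection{Neighbors of small cycles}

\begin{lem}\label{adjacent}
No deficient vertex has a neighbor on a small cycle.
\end{lem}

\begin{proof}
Suppose that a deficient vertex $b$ is adjacent to a vertex $t$ of a nontrivial cluster $K$. By Lemma~\ref{cluster}, $s(K)=4$ and $X(K)\ge2$. We color $K$ throughout by Lemma~\ref{basic}(d).

If $K$ contains an outer vertex, color $K$ so that $t$ gets a color outside $L(b)$. Then $tb$ is dead, contrary to Lemma~\ref{dead}(b). So $K$ has no outer vertex, and both faces at $bt$ are bounded. By Lemma~\ref{boolean}, one of them has excess $0$, so it is a $4$-face $btgh$.

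Let $H$ consist of $K$, $b$ and the edge $bt$. By Lemma~\ref{basic}(b) and (c), $t$ is the only neighbor of $b$ in $K$, and $g,h\notin V(H)$. Thus $H$ is full and induced, and it contains the outer vertex $b$. Moreover, $s(H)=4$ and $X(H)\ge X(K)\ge2$. By Lemma~\ref{dead}(b), no coloring of $H$ has a dead edge on the face $btgh$.

Write $L(b)=\{p,q\}$. By Lemma~\ref{boolean}, $L(t)=\{p,q,r\}$ for some $r$, and $p,q\in L(h)$. Every color of $t$ occurs in some coloring of $H$, and $tg$ is never dead, so $L(g)=L(t)$.

Now color $H$ with $\varphi(b)=p$ and $\varphi(t)=q$. Then $L_\varphi(g)\subseteq\{p,r\}$ and $p\notin L_\varphi(h)$. Since $gh$ is not dead, $r\in L(h)$. Hence $L(h)=L(t)$ and $L(b)\subseteq L(g)$, contrary to Lemma~\ref{fold}.
\end{proof}

\section{Good planar graphs}\label{sec:good}

\begin{proof}[Proof of Theorem~\ref{strong}]
By Lemma~\ref{boolean}, each deficient vertex has deficiency $1$, and both edges of $C$ at it are long. By Lemma~\ref{tight}(b), $\ell(C)<2\delta(G)$. So some edge $ab$ of $C$ has two deficient ends. By Lemma~\ref{boolean}, $L(a)=L(b)=\{p,q\}$ for some $p$ and $q$.

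Let $f$ be the bounded face at $ab$, and let $y,a,b,x$ be consecutive on its boundary. By Lemma~\ref{boolean}, both $L(x)$ and $L(y)$ contain $\{p,q\}$, and $\ex(f)\le1$. If $\ex(f)=0$, then $f$ is the $4$-face $abxy$, contrary to Lemma~\ref{fold}.

So $\ell(f)=5$, and $f$ has a short edge. By Lemma~\ref{adjacent}, neither $x$ nor $y$ lies on a small cycle. Therefore the boundary of $f$ is
\[
a\,b\,x\,t_1\cdots t_2\,y,
\]
where $t_1\cdots t_2$ is a path with at least one edge in a cluster $K$. By Lemma~\ref{adjacent} again, $x$ and $y$ are not deficient, and there is no edge between $\{a,b\}$ and $K$. Write $L(x)=\{p,q,r\}$ and $L(y)=\{p,q,r'\}$.

\medskip\noindent
\textbf{The coloring.} Let $S=\{a,b\}\cup V(K)$. We claim that $G[S]$ has an $L$-coloring $\varphi$ with
\begin{equation}\label{save}
\varphi(t_1)\notin L(x)\setminus\{\varphi(b)\}
\qquad\text{and}\qquad
\varphi(t_2)\notin L(y)\setminus\{\varphi(a)\}.
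\end{equation}
By Lemma~\ref{basic}(d), it suffices to find distinct suitable colors for $t_1$ and $t_2$.

First try $\varphi(a)=p$ and $\varphi(b)=q$. This works unless
\[
L(t_1)\setminus\{p,r\}=L(t_2)\setminus\{q,r'\}=\{c\}
\]
for a single color $c$. In that case $L(t_1)=\{p,r,c\}$ and $c\ne q$. Take $\varphi(a)=q$ and $\varphi(b)=p$ instead. Now both $p$ and $c$ are suitable for $t_1$, and at least one color is suitable for $t_2$. This proves the claim.

The vertex $a$ is outer and the face $f$ joins it to $K$, so $S$ lies in the outer face of $G-S$. Let $N$ be the closed subgraph given by Lemma~\ref{remove}. Let $E_0$ be the set of edges between $N$ and $S$ other than $xt_1$ and $yt_2$, and put $j=|E_0|$. By \eqref{save}, these two edges remove no color beyond those removed by $bx$ and $ay$. Hence $j\ge1$ and
\begin{equation}\label{bad}
s(N)-2j\le-2.
\end{equation}

Let $H$ be the subgraph formed by the edge $ab$. Both $H$ and $K$ satisfy the hypothesis of Lemma~\ref{dead}, and $f\in\cF(H)\cap\cF(K)$. If all edges of $E_0$ end in $H$, or all end in $K$, then Lemma~\ref{dead}(a) contradicts \eqref{bad}. So $E_0$ joins $N$ to both $H$ and $K$.

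\medskip\noindent
\textbf{The count.} Let $J$ be the union of $N$, $K$, $E_0$ and the boundary of $f$. Then $J$ is closed. Let $\cZ$ be the set of bounded non-small faces of $J$ that are not faces of $N$. Let $\eta$ be the number of members of $\cZ$ that are not faces of $G$, and let $\nu=|\{x,y\}\cap V(N)|$.

Let $B$ be any closed subgraph, with $n$ clusters and $m$ long edges. Euler's formula, applied after contracting the clusters, gives
\[
s(B)+\sum_Z\ex(Z)=4n-2m-2\delta(B),
\]
where the sum is over the bounded non-small faces of $B$. Compared with $N$, the graph $J$ has $5-\nu$ more clusters, $5+j-\nu$ more long edges, and two more units of deficiency. Every bounded face of $N$ is a face of $J$. Subtracting the identities for $J$ and $N$, we obtain
\begin{equation}\label{final}
s(N)-2j=s(J)+\sum_{Z\in\cZ}\ex(Z)+2\nu-6.
\end{equation}

Apply \eqref{pay} to $K\subseteq J$, and recall that $X(K)\ge2$. If $s(J)\in\{1,2\}$, then $X(\overline J)\le s(J)-1$ by Lemma~\ref{near}. If $s(J)\le0$, then $\overline J=G$. In all cases,
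\[
s(J)+\sum_{Z\in\cZ}\ex(Z)\ge
\begin{cases}
3+2\eta&\text{if } s(J)\ge1,\\
1+2\eta&\text{if } s(J)\le0.
\end{cases}
\]
It remains to show that $\nu+\eta\ge1$, and that $\nu+\eta\ge2$ when $\overline J=G$.

Suppose that $x\notin V(N)$. Then $x$ has degree two in $J$ and at least three in $G$. So the face $Z_x\ne f$ of $J$ at $x$ contains an edge of $G$. If $Z_x$ is bounded, it is counted by $\eta$, and it must be bounded when $\overline J=G$. The same holds for $y$ and $Z_y$.

If neither $x$ nor $y$ is in $N$, then $Z_x\ne Z_y$. Indeed, take a path in $J$ from $\{a,b\}$ through $N$ and $K$ to $t_1$, and close it through the face $f$. The resulting curve separates $Z_x$ from $Z_y$. In particular, at least one of these two faces is bounded.

This proves both bounds on $\nu+\eta$. Now \eqref{final} gives $s(N)-2j\ge-1$, contrary to \eqref{bad}.
\end{proof}

\section{Planar graphs whose small cycles are far apart}\label{sec:cor}

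\begin{proof}[Proof of Theorem~\ref{main}]
Any two edges of a $6$-cycle are at distance at most two, so (i) implies (ii). By Theorem~\ref{general}, it suffices to show that a graph satisfying (ii) or (iii) is good. In both cases the small cycles are vertex-disjoint.

Suppose that $Z$ is a cycle that is not small, has a short edge, and has $\ell(Z)\le4$. Its long edges split into \emph{links}: paths whose two ends lie on small cycles and whose internal vertices do not. There is at least one link.

Suppose that a link has both ends on one small cycle $D$. Together with one of the two arcs of $D$, it forms an odd cycle of length at most $|V(D)|+3$. This cycle has a long edge, so its length is at least $7$. Hence $D$ is a $5$-cycle and $G$ has a $7$-cycle, which is impossible under either condition.

So every link joins two different small cycles, and there are at least two links. Under (iii), this gives $\ell(Z)\ge6$. Under (ii), there must be exactly two links, each of length two, joining two triangles $T$ and $T'$. Since $Z$ has a short edge, we may assume that their ends on $T$ are distinct. If their ends on $T'$ coincide, then the links and an edge of $T$ form a $5$-cycle. Otherwise the links, an edge of $T$ and an edge of $T'$ form a $6$-cycle. Both are excluded by (ii).
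\end{proof}

Finally, we verify the remark made after Theorem~\ref{main}. Suppose that $G$ has no $5$-cycles and that a $6$-cycle shares an edge with each of two disjoint triangles. The third vertices of the triangles are not on the $6$-cycle, as otherwise a chord would create a $5$-cycle. So $G$ has cycles of all the lengths $6$, $7$ and $8$.

In the graph of Montassier, Raspaud and Wang~\cite{MRW06}, every cycle other than a triangle has at least three long edges. So the number five in the definition of a good graph cannot be lowered to three. We do not know whether it can be lowered to four. If it can, then Theorem~\ref{main}(i) holds with distance two, which would be best possible.

\end{document}
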